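# Memory functions and anomalous diffusion for anharmonic particle-bath systems in a magnetic field

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We study a Brownian particle (BP) bound to a bath of charged particles that interact through nonlinear forces and respond to a constant magnetic field. The two memory functions of its generalized Langevin equation are shown to differ, in the Laplace transform, from those of an explicit harmonic system by an error controlled by one static ratio of stiffnesses. The bound is sharp, does not depend on the Laplace variable or the field, and is uniform in the bath size for wide classes of strongly anharmonic networks. It gives exact long-time exponents without any assumption of ergodicity. If the bath particles carry like charges and the mean square displacement of the BP is of order $t^\alpha$ without the field, $0<\alpha<2$, then across the field it is of order $t^{\alpha/2}$. For anharmonic chains any bounded sequence of charges is treated. The exponent is $1/2$ for a nonzero mean charge, $1$ for alternating charges, and $2/3$ after averaging over independent charges of zero mean.

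**Introduction**

In the generalized Langevin equation (GLE), a bath acts on a Brownian particle (BP) through a retarded friction and a random force, which are related by the second fluctuation-dissipation theorem (FDT) [1,2]. Both may change if an external field also acts on the bath. Lisý and Tóthová [3] showed this for the Zwanzig-Caldeira-Leggett (ZCL) model with charged oscillators in a constant magnetic field. They obtained two explicit memory functions and named the nonlinear interactions between bath particles as the next problem. For independent oscillators of the Drude type, a subdiffusive $t^{1/2}$ law is, to our knowledge, due to the same authors [4]. Later work treats neutral baths [5,6], quantum baths coupled to external fields [7,8], and elastic networks without a magnetic field [9]. In all these papers the bath is harmonic. Charged chains in a magnetic field have been studied mainly in connection with heat conduction, by simulations or in harmonic models with noise or disorder [10-12]. We know of no earlier derivation of the cross-field diffusion law for a deterministic anharmonic bath.

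In the first part of this work we write the GLE and the FDT for a general interaction. This step is an application of Mori's projection [2] and leaves the memory functions undetermined. The second part contains the main result, Eq. (16), which determines both functions up to an explicit error and reduces to the solution of Ref. [3] for the ZCL bath. Bounds on correlation functions from static moments [13] and sum rules for anharmonic lattices [14] are old ideas. What is new here is a bound on the relative error that holds down to zero frequency, in any field. In the third part we deduce that a bath of like charges halves the diffusion exponent. The fourth part treats chains with charges of both signs. The length scale used there is analogous to the one in estimates of Weyl coefficients of canonical systems [15,16]. For random charges it agrees with the localization length $\omega^{-2/3}$ found for harmonic chains in Ref. [12].

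**Anharmonic particle-bath systems in a constant magnetic field**

The particles $j=0,\dots,N$ have positions $\mathbf r_j=(x_j,y_j,z_j)$, masses $m_j$ and charges $q_j$. The BP is particle $0$, with $m_0=m$ and $q_0=Q$. The field $B$ points along the axis $z$. The potential energy $U(\mathbf r_0,\dots,\mathbf r_N)$ is twice continuously differentiable, bounded below, and invariant under common translations and common rotations about $z$. Averages are taken over the Gibbs distribution of the velocities and relative positions. We assume that this distribution exists and that the relative positions and the forces have finite second moments.

With $w_j=x_j+iy_j$, $v_j=\dot w_j$ and $b_j=q_jB$, the motion across the field obeys

$$m_j\dot v_j=-ib_jv_j+F_j,\qquad F_j=-\left(\frac{\partial}{\partial x_j}+i\frac{\partial}{\partial y_j}\right)U. \tag{1}$$

The forces may also depend on the $z_j$, which follow Newton's equations. Energy conservation bounds the velocities, so the motion exists for all times, and it preserves the Gibbs distribution. Observables therefore evolve by a unitary group, $g(t)=e^{tL}g$ with $L^\dagger=-L$, for the scalar product $(g,h)=\langle g^*h\rangle/2k_BT$. We have $(v_i,v_j)=\delta_{ij}/m_j$, and the velocities are orthogonal to all functions of the positions.

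Let $P$ project onto $v\equiv v_0$. The operator $L'=(1-P)L(1-P)$ differs from $L$ by a bounded anti-Hermitian operator and also generates a unitary group. The random force $f(t)=e^{tL'}F_0$ stays orthogonal to $v$, and Eq. (1) gives $(L-L')f(t)=-v\,(F_0,f(t))$. Duhamel's formula for $e^{tL}F_0$ then yields the GLE

$$m\dot v(t)=-iQBv(t)-\int_0^t\Gamma(t-t')v(t')dt'+f(t),\qquad \Gamma(t)=G(t)+iH(t)=(F_0,f(t)). \tag{2}$$

Its real and imaginary parts have the form of Eqs. (15) and (16) of Ref. [3]. A rotation by an angle $\vartheta$ multiplies $f=f_x+if_y$ by $e^{i\vartheta}$, so $\langle f(t)\rangle=\langle f(t)f(0)\rangle=0$. Hence the FDT reads

$$\begin{aligned}\langle f_x(t)f_x(0)\rangle&=\langle f_y(t)f_y(0)\rangle=k_BT\,G(t),\\ \langle f_y(t)f_x(0)\rangle&=-\langle f_x(t)f_y(0)\rangle=k_BT\,H(t).\end{aligned} \tag{3}$$

The two components of the noise, called independent in Ref. [3], are thus correlated at unequal times unless $H=0$.

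A tilde will denote the Laplace transform (LT), always at real $s>0$. The scalar product of (2) with $v$ gives the velocity correlation functions,

$$\mu(s)\equiv(v,(s-L)^{-1}v)=\frac{\tilde C_{v_xv_x}(s)-i\tilde C_{v_xv_y}(s)}{k_BT}=\frac1{ms+iQB+\tilde\Gamma(s)}. \tag{4}$$

By stationarity, $C_{v_xv_x}(t)=k_BT\int\cos\omega t\,\rho(d\omega)$ with a positive measure $\rho$ on $[0,\infty)$. The mean square displacement (MSD) in the $x$ direction and its LT are given by

$$X(t)=2k_BT\int\frac{1-\cos\omega t}{\omega^2}\rho(d\omega),\qquad R(s)\equiv\frac{s\tilde X(s)}{2k_BT}=\frac{\operatorname{Re}\mu(s)}{s}=\int\frac{\rho(d\omega)}{s^2+\omega^2}. \tag{5}$$

To return to the time domain we use, for any $\theta>0$,

$$\tfrac12\theta^2\left[R(\theta/t)-2R(1/t)\right]\le \frac{X(t)}{k_BT}\le5R(1/t). \tag{6}$$

The upper bound follows from $2(1-\cos\omega t)/\omega^2\le\min(t^2,4/\omega^2)$. For the lower bound, splitting the integral at $\omega=1/t$ gives $R(\theta/t)\le\theta^{-2}t^2\rho([0,1/t])+2R(1/t)$, while $X(t)\ge\frac12k_BT\,t^2\rho([0,1/t])$.

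By an infinite bath we mean a sequence of baths with $N\to\infty$ and bounded $\Gamma(0)$, taken along any subsequence on which $(v,v(t))$ converges. Such subsequences exist because $\|Lv\|$ is bounded. The functions $X$, $\mu$ and $\tilde\Gamma$ then converge, and (6) remains valid. We write $a\asymp b$ if $a/b$ stays between two positive constants for small $s$ or large $t$. For $0<\alpha<2$,

$$X(t)\asymp t^\alpha\quad\Longleftrightarrow\quad R(s)\asymp s^{-\alpha}. \tag{7}$$

One direction is obtained by taking the LT, the other from (6) with a small fixed $\theta$.

**Memory functions of an anharmonic bath**

Let $\Pi$ be the orthogonal projection onto vectors whose $N+1$ components sum to zero, and let $\xi=\Pi w$. Inverses of covariance and stiffness matrices are taken on this subspace. We introduce two static Hermitian matrices, the isothermal and the instantaneous stiffness,

$$K_-=2k_BT\langle\xi\xi^\dagger\rangle^{-1},\qquad K_+=\frac{\langle FF^\dagger\rangle}{2k_BT}. \tag{8}$$

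They do not depend on the masses, the charges or the field. Integration by parts gives $\langle F\xi^\dagger\rangle=-2k_BT\,\Pi$. The nonlinear part of the force, $\varphi=F+K_-\xi$, is therefore orthogonal to all $\xi_j$ and $v_j$, and

$$D\equiv\langle\varphi\varphi^\dagger\rangle/2k_BT=K_+-K_-\ge0.$$

Choose any Hermitian matrix $K$ and number $\lambda\ge1$ such that

$$\lambda^{-1}K\le K_-\le K_+\le\lambda K. \tag{9}$$

If $\kappa$ is the smallest number with $K_+\le\kappa K_-$, one may take $K=K_+/\sqrt\kappa$ and $\lambda=\sqrt\kappa$.

We compare our system with the harmonic one in which $F=-Kw$, with the same masses, charges and field. Its quantities carry the index $K$. Put $M=\operatorname{diag}(0,m_1,\dots,m_N)$, $\mathsf B=\operatorname{diag}(0,b_1,\dots,b_N)$ and $e=(1,0,\dots,0)^{\mathsf T}$. The memory function of the harmonic system is determined by

$$(sM+i\mathsf B+K/s)\,u'=\tilde\Gamma_K\,e,\qquad u'_0=1, \tag{10}$$

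which is the case $\varphi=0$ of Eq. (12) below. If the index $\mathrm b$ marks the block belonging to the bath, the solution is

$$s\tilde\Gamma_K(s)=K_{00}-\sum_{j,l\ge1}K_{0j}\left[(K+s^2M+is\mathsf B)_{\mathrm b}^{-1}\right]_{jl}K_{l0}. \tag{11}$$

For the anharmonic system, let $\chi=(s+L)^{-1}v$. Then $\operatorname{Re}\mu=s\|\chi\|^2$ and $(\chi,Lg)=s(\chi,g)-(v,g)$. Define the numbers $u_j=(\chi,v_j)$ and $\eta_j=-(\chi,\varphi_j)$, so that $u_0=\mu$. The choice $g=\xi_j$ gives $(\chi,\xi_j)=(\Pi u)_j/s$. The choice $g=m_jv_j$ then gives the exact equations

$$(sm_j+ib_j)u_j+\sigma_j/s=\delta_{j0},\qquad\sigma=K_-u+s\eta. \tag{12}$$

Note that $\Pi\sigma=\sigma$, since the forces sum to zero.

The unknown vector $\eta$ is restricted by Bessel's inequality. The spans of the $v_j$, the $\xi_j$ and the $\varphi_j$ are mutually orthogonal. If $p$ is the norm of the projection of $\chi$ on the last of them,

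$$\|\chi\|^2\ge\sum_jm_j|u_j|^2+u^\dagger K_-u/s^2+p^2.$$

On the other hand, multiplying (12) by $u_j^*$, summing and taking the real part, we find

$$s\|\chi\|^2=\operatorname{Re}\mu=s\sum_jm_j|u_j|^2+u^\dagger K_-u/s+\operatorname{Re}u^\dagger\eta.$$

Comparison of these relations gives the first of the inequalities

$$sp^2\le\operatorname{Re}u^\dagger\eta,\qquad |a^\dagger\eta|\le p\,(a^\dagger Da)^{1/2}\quad\text{for every vector }a. \tag{13}$$

The second holds because $\|a^\dagger\varphi\|^2=a^\dagger Da$.

Now put $E=K_--K/\lambda\ge0$ and $\hat\sigma=\sigma-Ku/\lambda=Eu+s\eta$. By (13), the Cauchy-Schwarz inequality and (9),

$$|a^\dagger\hat\sigma|^2\le\left[a^\dagger(E+D)a\right]\left[u^\dagger Eu+s^2p^2\right]\le(\lambda-\lambda^{-1})\,(a^\dagger Ka)\operatorname{Re}u^\dagger\hat\sigma.$$

With $a=K^{-1}\hat\sigma$ this becomes $\hat\sigma^\dagger K^{-1}\hat\sigma\le(\lambda-\lambda^{-1})\operatorname{Re}u^\dagger\hat\sigma$, or, after expansion,

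$$\sigma^\dagger K^{-1}\sigma+u^\dagger Ku\le(\lambda+\lambda^{-1})\operatorname{Re}u^\dagger\sigma. \tag{14}$$

This inequality replaces Hooke's law $\sigma=Ku$, to which it reduces at $\lambda=1$.

Divide $u$ and $\sigma$ by $\mu\ne0$. This preserves (14), and by (4) it turns (12) into $(sM+i\mathsf B)u+\sigma/s=\tilde\Gamma e$ with $u_0=1$. Scalar products of this equation and of (10) with $u$ and $u'$ give

$$\begin{gathered}\tilde G=su^\dagger Mu+\operatorname{Re}u^\dagger\sigma/s,\qquad \tilde G_K=su'^\dagger Mu'+u'^\dagger Ku'/s,\\ \tilde\Gamma+\tilde\Gamma_K^*=2su'^\dagger Mu+u'^\dagger(\sigma+Ku)/s.\end{gathered} \tag{15}$$

The magnetic terms cancel in all three identities. By the Cauchy-Schwarz inequality, (14) and $\lambda+\lambda^{-1}\ge2$,

$$|\tilde\Gamma+\tilde\Gamma_K^*|^2\le\tilde G_K\left[4su^\dagger Mu+(\sigma+Ku)^\dagger K^{-1}(\sigma+Ku)/s\right]\le(\lambda+\lambda^{-1}+2)\,\tilde G\tilde G_K.$$

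Subtracting $4\tilde G\tilde G_K$, we arrive at the main result. *For every $K$ and $\lambda$ satisfying (9), all masses, charges and fields, and all $s>0$,*

$$\boxed{\;(\tilde G-\tilde G_K)^2+(\tilde H-\tilde H_K)^2\le\frac{(\lambda-1)^2}{\lambda}\,\tilde G\,\tilde G_K\;} \tag{16}$$

The ratio $|Z-Z'|^2/(\operatorname{Re}Z\operatorname{Re}Z')$ of two numbers in the right half-plane does not increase when $ms+iQB$ is added to both, and it is unchanged when both are inverted. So (16) also holds for the real and imaginary parts of $\mu$ and $\mu_K$. The inequality describes a disc, whose extreme points give

$$\frac1\lambda\le\frac{\tilde G}{\tilde G_K}\le\lambda,\qquad|\tilde H-\tilde H_K|\le\frac{\lambda-\lambda^{-1}}2\,\tilde G_K,\qquad\frac1\lambda\le\frac{R}{R_K}\le\lambda. \tag{17}$$

The constant in (16) cannot be lowered. Indeed, for $K=K_+/\sqrt\kappa$ and $s\to\infty$, the ratio $\tilde G/\tilde G_K$ tends to $(K_+)_{00}/K_{00}=\lambda$.

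For a harmonic bath $\lambda=1$, and (11) is exact. The ZCL model of Ref. [3] becomes translation invariant in the variables $\omega_j^2\mathbf r_j/c_j$. Each oscillator is then attached to the BP by a spring $m_jc_j^2/\omega_j^2$, and with $\Omega_j=q_jB/m_j$ we get

$$\tilde\Gamma(s)=\sum_j\frac{m_jc_j^2}{\omega_j^2}\,\frac{s+i\Omega_j}{s^2+i\Omega_js+\omega_j^2}. \tag{18}$$

The inverse LT gives Eqs. (17) and (18) of Ref. [3], except that $H$ has the opposite sign to the one printed there. Our sign agrees with the fact that, in slow motion, the Lorentz force on an attached like charge adds to that on the BP.

The estimate is useful at long times when $\kappa$ stays bounded as $N\to\infty$. Let $U=\sum_nV_n(\mathbf d_n)$ be a sum over the bonds of a connected graph, where $\mathbf d_n$ is the bond vector and each $V_n$ is axially symmetric.

If the graph is a tree, the bond vectors are independent in equilibrium. The matrices $K_\pm$ are then the stiffness matrices of the same tree with the springs

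$$k_n^-=\frac{2k_BT}{\langle|\mathbf d_{n\perp}|^2\rangle},\qquad k_n^+=\frac{\langle|\nabla_\perp V_n|^2\rangle}{2k_BT},\qquad\text{so that}\quad\kappa=\max_n\frac{k_n^+}{k_n^-}. \tag{19}$$

Only single-bond integrals enter, and no convexity is needed. For the purely quartic potential $V\propto|\mathbf d|^4$ one finds $\sqrt\kappa=\sqrt{20}\,\Gamma_{\rm E}(5/4)/[3\Gamma_{\rm E}(3/4)]\approx1.10$, where $\Gamma_{\rm E}$ is Euler's function. This bath has no harmonic term at all, yet (17) gives $\tilde G$ and $\tilde X$ to about 10% for every $s$, $B$, $T$ and $N$.

For graphs with loops we use the Brascamp-Lieb inequality [17]: a probability density $e^{-\phi}$ with $\operatorname{Hess}\phi\ge A>0$ has covariance at most $A^{-1}$. Take the Fermi-Pasta-Ulam-Tsingou (FPUT) potential $V=k|\mathbf d|^2/2+\beta|\mathbf d|^4/4$, with $k>0$ and $\beta\ge0$. Then $K_-$ is at least the stiffness matrix with springs $k$, and each component of a bond vector has zero mean and variance at most $k_BT/k$. Integration by parts shows that $K_+$ has the springs $\frac12\langle\nabla_\perp^2V\rangle=k+\beta\langle|\mathbf d|^2+|\mathbf d_\perp|^2\rangle$. Thus, on every graph,

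$$\kappa\le1+5\beta k_BT/k^2. \tag{20}$$

In the same way $\kappa\le\Lambda$ whenever $k_n\le\operatorname{Hess}V_n\le\Lambda k_n$ with constants $k_n>0$. In all these cases, (7) and (17) show that anharmonicity of any strength leaves an MSD exponent in $(0,2)$ unchanged.

The remaining uncertainty in the amplitude can be related to the dynamics over a finite time $\tau$. Let $g^\tau=\tau^{-1}\int_0^\tau g(t)dt$, and let $\varepsilon_\tau$ be the smallest number with $\|a^\dagger\varphi^\tau\|^2\le\varepsilon_\tau^2\,a^\dagger K_-a$ for all $a$. Write (12), before the division by $\mu$, as $Au+\eta=e$. Put $\mu_-=e^\dagger A^{-1}e$, which is $\mu_K$ for $K=K_-$, and take $a=(A^\dagger)^{-1}e$, $g=a^\dagger\varphi$. Then $\mu-\mu_-=(\chi,g)$ and $a^\dagger K_-a\le s\operatorname{Re}\mu_-$. Furthermore, $g=g^\tau-L\int_0^\tau(1-t/\tau)g(t)dt$. Since $\|\chi\|^2=R$, $\|L\chi\|^2\le1/m$ and $\|g\|^2\le(\kappa-1)a^\dagger K_-a$, we obtain

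$$\frac{|\mu-\mu_-|}{(\operatorname{Re}\mu\operatorname{Re}\mu_-)^{1/2}}\le\varepsilon_\tau+\frac\tau2\left[\frac{\kappa-1}{mR(s)}\right]^{1/2}. \tag{21}$$

For bounded $\kappa$ and $R\to\infty$, the stiffness $K_-$ therefore gives the exact amplitude of $R$ as $s\to0$, provided that $\lim_{\tau\to\infty}\limsup_{N\to\infty}\varepsilon_\tau=0$. This last condition is a form of ergodicity. We do not prove it and do not use it below.

**Brownian motion in a bath of like charges**

Consider an infinite bath with bounded $\kappa$, of any geometry. Let the ratios $q_j/m_j$, $j\ge1$, lie between two positive constants. For $B>0$ the cyclotron frequencies then lie in an interval $[\Omega_{\min},\Omega_{\max}]$ with endpoints proportional to $B$. The charge of the BP is arbitrary. Suppose that without the field $X(t)\asymp t^\alpha$, $0<\alpha<2$, and define

$$\Phi(\zeta)=\min_{u_0=1}u^\dagger(K+\zeta M)u,\qquad\zeta>0. \tag{22}$$

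These functions are concave and bounded by $K_{00}\le\lambda\Gamma(0)$, so we may assume that they converge as $N\to\infty$. At $B=0$, Eq. (11) gives $R_K=1/[ms^2+\Phi(s^2)]$. By (7) and (17), the limit satisfies $\Phi(\zeta)\asymp\zeta^{\alpha/2}$ for small $\zeta$.

The same $K$ can be used in the field. For finite $N$ and fixed $s$, let $\Psi(\zeta)$ be the right-hand side of (11) with $is\mathsf B$ replaced by $\zeta\mathsf B$. Simultaneous diagonalization of the positive matrices $(K+s^2M)_{\mathrm b}$ and $\mathsf B_{\mathrm b}$ gives

$$\Psi(\zeta)=\Psi(0)+\sum_n\frac{a_n\zeta}{\zeta+\nu_n},\qquad\Psi(0)\ge0,\quad a_n\ge0,\quad\nu_n>0. \tag{23}$$

We have $s\tilde\Gamma_K=\Psi(is)$, and hence $s|\tilde\Gamma_K|\le\sqrt2\,\Psi(s)$. For the real part we use

$$\frac{\theta s}{\theta s+\nu}\le\frac{2s^2}{s^2+\nu^2}+\frac{2\theta s}{s+\nu},$$

where the first term on the right suffices for $\nu\le s$ and the second for $\nu>s$. It implies $\Psi(\theta s)\le2s\tilde G_K+2\theta\Psi(s)$.

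For $\zeta>0$, $\Psi(\zeta)$ is the minimum of $u^\dagger(K+s^2M+\zeta\mathsf B)u$ over $u_0=1$. It thus lies between $\Phi(\Omega_{\min}\zeta)$ and $\Phi(s^2+\Omega_{\max}\zeta)$, and we get

$$\tfrac12\Phi(\theta\Omega_{\min}s)-\theta\,\Phi(s^2+\Omega_{\max}s)\le s\tilde G_K\le s|\tilde\Gamma_K|\le\sqrt2\,\Phi(s^2+\Omega_{\max}s). \tag{24}$$

Now let $N\to\infty$. Since $\alpha/2<1$, both outer expressions are of order $(Bs)^{\alpha/2}$ for a small fixed $\theta$. By (17), the same order holds for $s\tilde G$ and $s|\tilde\Gamma|$. In particular $\tilde G$ diverges as $s\to0$, so the term $ms+iQB$ in (4) is negligible. With (5) and (6) we obtain, *for the anharmonic bath,*

$$\tilde G(s)\asymp|\tilde\Gamma(s)|\asymp B^{\alpha/2}s^{\alpha/2-1},\qquad X(t)\asymp(t/B)^{\alpha/2}. \tag{25}$$

The constants do not depend on $B$, although the time at which this regime begins does.

Every such bath that produces normal diffusion without the field therefore produces the $t^{1/2}$ law across the field. As an example with loops, take identical particles with FPUT bonds on an infinite graph of bounded degree, exhausted by finite connected subgraphs. Suppose that the continuous-time random walk on the graph returns to the site of the BP with probability $\asymp t^{-d_s/2}$, $0<d_s<2$. At $B=0$ and with equal springs in $K$, $R_K$ is proportional to the LT of this probability at an argument proportional to $s^2$. Hence $\alpha=2-d_s$, and across the field $X(t)\asymp t^{1-d_s/2}$.

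**Brownian motion in a chain with charges of both signs**

Opposite charges compensate each other, and the result then depends on their arrangement. Let the BP be the end of a chain, $U=\sum_{n=1}^NV_n(\mathbf r_n-\mathbf r_{n-1})$, which is an anharmonic charged version of Rubin's bath [18]. We assume that the masses and the springs $k_n^\pm$ of Eq. (19) lie between positive constants and that the sequence $b_1,b_2,\dots$ is bounded. In dimensionless units we take for $K$ the chain with unit springs, for which $\lambda$ is bounded. The constants $c,C>0$ below do not depend on $s$ or $N$.

Let $S_1=0$, $S_n=b_1+\dots+b_{n-1}$, and let $\bar S_\ell$ be the arithmetic mean of $S_1,\dots,S_\ell$. Define the increasing function

$$\Delta(\ell)=\ell^2+\sum_{1\le j<n\le\ell}(S_n-S_j)^2=\ell\sum_{n=1}^\ell\left[1+(S_n-\bar S_\ell)^2\right]. \tag{26}$$

For $s\le1$, let $\ell=\ell(s)$ be the largest integer with $s^2\Delta(\ell)\le1$. Then $\ell\le1/s$, and we take $N\ge1/s$. Bounded charges give $\Delta(\ell+1)\le C\Delta(\ell)$, so that $s^2\Delta(\ell)\ge c$.

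Let $u$ now denote the solution of (10), and put $h_n=u_{n-1}-u_n$. Equation (10) reads $h_1=s\tilde\Gamma_K$ and $h_{n+1}-h_n=-(s^2m_n+isb_n)u_n$. With $\delta_n=S_n-\bar S_\ell$ we introduce

$$Y_n=h_n+is\delta_nu_{n-1},\qquad Y_{n+1}-Y_n=-s^2m_nu_n-is\delta_nh_n,\qquad Y_1=s(\tilde\Gamma_K-i\bar S_\ell). \tag{27}$$

By (15), the sum $W=\sum_{n=1}^\ell(|h_n|^2+s^2m_n|u_n|^2)$ is at most $s\tilde G_K=\operatorname{Re}Y_1$. The definition of $\ell$ implies $s\ell\le1$ and $s^2\ell\sum_{n\le\ell}\delta_n^2\le1$. For $n\le\ell$ the Cauchy-Schwarz inequality therefore gives

$$|u_n-1|^2\le\ell W,\qquad|Y_n-Y_1|^2\le CW/\ell.$$

We sum the squared modulus of the identity

$$Y_1-is\delta_n=h_n+is\delta_n(u_{n-1}-1)-(Y_n-Y_1)$$

over $1\le n\le\ell$. Because the $\delta_n$ sum to zero, the result is $\ell|Y_1|^2+s^2\sum\delta_n^2\le CW$. Also, $s^2\ell\le2s^2\sum(|u_n|^2+|u_n-1|^2)\le CW$. Adding the two estimates, we find

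$$\ell|Y_1|^2+s^2\Delta(\ell)/\ell\le C\operatorname{Re}Y_1. \tag{28}$$

It follows that $c/\ell\le\operatorname{Re}Y_1\le|Y_1|\le C/\ell$. We transfer this to the anharmonic chain by (17) and note that $ms$ and $|QB|$ in (4) are at most $C/(s\ell)$. *For every bounded sequence of charges,*

$$\tilde G(s)\asymp\frac1{s\ell},\qquad|\tilde H(s)-\bar S_\ell|\le\frac C{s\ell},\qquad R(s)\asymp\frac{\ell}{1+(s\ell\bar S_\ell)^2}. \tag{29}$$

The constants depend on the bath charges only through the bound on $|b_n|$.

If the $S_n$ are bounded, as for alternating charges $\pm q$, then $\ell\asymp1/s$. If $S_n/n^\gamma$ has a nonzero finite limit for some $0<\gamma\le1$, then $\Delta(\ell)\asymp\ell^{2+2\gamma}$ and $\ell\asymp s^{-1/(1+\gamma)}$. In both cases $s\ell\bar S_\ell$ is bounded, so $R\asymp\ell$.

Finally, let the $b_n$ be independent and identically distributed, with zero mean and positive variance, and let $\mathbb E$ denote the average over them. Divide the chain into blocks of $n=\lceil s^{-2/3}\rceil$ sites. The contributions to the first sum in (26) from pairs inside each block are independent. By Donsker's theorem each of them, divided by $n^3$, converges in distribution to a positive multiple of $\iint_{0<r<r'<1}(\mathcal W_r-\mathcal W_{r'})^2dr\,dr'$, where $\mathcal W$ is a Wiener process. This variable is unbounded. Hence, for small $s$, each block contributes more than $n^3\ge s^{-2}$ with probability at least some $p_0>0$. Therefore

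$$\operatorname{Prob}(\ell\ge jn)\le(1-p_0)^j,\qquad \mathbb ER\le C\,\mathbb E\ell\le Cn/p_0.$$

For the opposite bound, fix $j$ with $(1-p_0)^j\le1/4$. By Kolmogorov's maximal inequality there is a constant $C_1$ such that $\max_{l\le jn}|S_l|\le C_1\sqrt n$ with probability at least $3/4$. With probability at least $1/2$, both this bound and $\ell<jn$ hold. In that event $s\ell|\bar S_\ell|\le C$, and

$$s^{-2}<\Delta(\ell+1)\le(\ell+1)^2(1+2C_1^2n)$$

gives $\ell\ge cn$. Thus $\mathbb ER\asymp s^{-2/3}$. Inequality (6) is linear and can be averaged over the charges. For the infinite anharmonic chain at any temperature we conclude that

$$\begin{aligned}X(t)&\asymp t&&\text{if the }S_n\text{ are bounded},\\ X(t)&\asymp t^{1/(1+\gamma)}&&\text{if }S_n/n^\gamma\to\text{const}\ne0,\ \ 0<\gamma\le1,\\ \mathbb EX(t)&\asymp t^{2/3}&&\text{for independent charges of zero mean}.\end{aligned} \tag{30}$$

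A nonzero mean charge corresponds to $\gamma=1$ and gives $t^{1/2}$. Every exponent between $1/2$ and $1$ occurs for a suitable sequence of charges.

**Conclusion**

The memory functions of Ref. [3] were derived for independent harmonic oscillators. Equation (16) extends that solution to baths with nonlinear interactions, with a sharp error that depends only on the ratio of the instantaneous to the isothermal stiffness. Because the relative error does not grow as $s\to0$, it fixes the diffusion exponents of the deterministic nonlinear dynamics. Like charges halve the exponent, Eq. (25), and in a chain the exponent is set by the growth of the accumulated charge, Eqs. (29) and (30). The amplitudes are determined only up to bounded factors, and their convergence follows from (21) only under an unproved ergodic condition. The long-time results apply to bonded baths, for which $\kappa$ is bounded, and do not cover fluids. Fluids and time-dependent magnetic fields remain open problems.
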